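\documentclass[11pt,twoside,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[The sharp trimmed strong law]{The sharp trimmed strong law for smooth exponentially mixing systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary: 37A50, 60F15; Secondary: 37A25, 37C40.}
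\keywords{trimmed sum, strong law of large numbers, exponential mixing, shrinking targets}

\begin{abstract}
Ergodic sums of a non-integrable observable can obey a strong law once their largest terms are deleted. We determine how many terms must be deleted for $C^{1+\eta}$ maps that are exponentially mixing with respect to a measure with continuous density. For a power singularity with tail of order $t^{-1/\alpha}$, $\alpha>1$, and a nondecreasing trimming sequence $k(N)=o(N)$, the trimmed strong law holds if and only if $k(N)/\log\log N\to\infty$, exactly as for independent variables. Only two-point mixing is used, and no recurrence condition is imposed on the singular point. For $\alpha=1$, deleting $C\log\log\log N$ terms always suffices, and this order is needed at every periodic point. The proofs rest on a deviation inequality for visits to small balls.
\end{abstract}

\maketitle

\part{Results}

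\section{Introduction}

For an ergodic transformation $T$ of a probability space $(M,\mu)$, Birkhoff's theorem gives the almost sure growth of
$$S_N(f)=\sum_{n=0}^{N-1}f\circ T^n$$
whenever $f$ is integrable. If $f\ge0$ has infinite mean, then by a theorem of Aaronson~\cite{Aa} no sequence $d_N$ makes $S_N(f)/d_N$ tend to $1$ almost surely. The classical remedy is to delete the few very large terms. The \emph{trimmed sum} $S_N^k(f)$ is the sum of the $N-k$ smallest terms of $S_N(f)$. A \emph{trimmed strong law of large numbers (SLLN)} asserts that $S_N^{k(N)}(f)/d_N\to1$ almost surely, and one wants $k(N)$ to be as small as possible.

Suppose that $\mu(f>t)\sim ct^{-1/\alpha}$ as $t\to\infty$. For independent summands the answer is known.
\begin{itemize}
\item For $\alpha=1$, deleting one term is enough (Mori~\cite{Mo}).
\item For $\alpha>1$, the SLLN holds when $k(N)=o(N)$ and
\begin{equation}\label{loglog}
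k(N)/\log\log N\to\infty
\end{equation}
(Haeusler--Mason~\cite{HM}). It fails when $k(N)$ is asymptotic to a multiple of $\log\log N$ (Haeusler~\cite{Hae}).
\end{itemize}
The first dynamical results concerned systems with strong forms of mixing.
\begin{itemize}
\item For $\alpha=1$, one term suffices for continued fraction digits~\cite{DV} and for suitable $\psi$-mixing processes~\cite{AN}. For $1/x$ over the doubling map no bounded number suffices~\cite{Hay}, but a multiple of $\log\log\log N$ does~\cite{Sch}.
\item For $\alpha>1$, Kesseb\"ohmer and Schindler~\cite{KS1,KS2} reached \eqref{loglog} under a spectral gap on a space in which the indicators of the level sets of $f$ are uniformly bounded.
\end{itemize}

Auer and Liu~\cite{AL} took up general smooth exponentially mixing systems, with $f$ singular at a point $x^*$. They assume that $x^*$ is slowly recurrent, which excludes periodic points among others. For $\alpha=1$ they show that one term suffices. For $\alpha>1$ they prove the SLLN when the system is exponentially mixing of all orders and $k(N)/(\log N)^{\epsilon}\to\infty$ for some $\epsilon>0$ \cite[Theorem~8]{AL}. They leave open whether \eqref{loglog} is enough \cite[Remark~10]{AL}.

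This paper settles the question for maps with H\"older continuous derivative. Condition \eqref{loglog} is sufficient, and for nondecreasing $k$ it is necessary. Neither higher-order mixing nor slow recurrence is required.

The difficulty is that two-point mixing decouples two stretches of orbit only if the gap between them is a large multiple of their lengths. A deviation of probability $1/\log N$ involves about $\log\log N$ consecutive stretches. We proceed in three stages.

First, we show that a stretch is almost independent of many preceding ones, provided that the singular values of the derivative along them are typical. The principle that smoothness upgrades exponential mixing in this way is due to Dolgopyat, Kanigowski and Rodriguez Hertz~\cite{DKR}, who used it to prove the Bernoulli property. Maldonado and O'Hare~\cite{MO} used it to obtain exponential mixing of all orders, assuming in addition exponential tails for Pesin sets. We implement it by finite-time shadowing, using the classical graph transform and the angle estimate behind the avalanche principle~\cite{GS,DK}. Second, we need no tail assumption, because the probabilities of atypical singular values at the times $2^i$ are automatically summable. Third, the resulting error is only a small power of a summable sequence. We square it repeatedly by an inequality modelled on that of Hoffmann-J{\o}rgensen~\cite{HJ}.

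Section~\ref{PS} contains the statements. Section~\ref{returns} treats short returns to balls, and Section~\ref{lyap} treats singular values. The decorrelation estimate is proved in Section~\ref{decor} and the deviation inequality in Section~\ref{dev}. Sections~\ref{suff}, \ref{nec} and~\ref{border} prove the results on trimmed sums.

We use the following conventions.
\begin{itemize}
\item Both $X\ll Y$ and $X=O(Y)$ mean $|X|\le CY$, and $X\asymp Y$ means $X\ll Y\ll X$. The positive constants $C,c$ may depend on the system, on $x^*$ and $f$, and on parameters declared fixed. They never depend on a time or a radius.
\item Probabilities, expectations and covariances refer to $\mu$.
\item Intervals of times consist of non-negative integers, and $|I|$ is the cardinality of $I$.
\item $B_r(x^*)$ is the ball of radius $r$ about $x^*$, and $\omega_d$ is the volume of the unit ball of $\mathbb R^d$.
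\end{itemize}

\section{Polynomial singularities}\label{PS}

Throughout, $M$ is a compact smooth Riemannian manifold of dimension $d$ without boundary. The map $T:M\to M$ is of class $C^{1+\eta}$ for some $\eta\in(0,1]$; it need not be invertible and may have critical points. It preserves a probability measure $\mu$ with a continuous density $\rho$ with respect to volume. We fix any point $x^*$ with $\rho(x^*)>0$.

\begin{definition}[Exponential mixing]
The system is exponentially mixing if there are $\kappa\ge1$ and $C,\gamma>0$ such that
$$|\Cov(\phi,\psi\circ T^n)|\le Ce^{-\gamma n}\|\phi\|_{C^\kappa}\|\psi\|_{C^\kappa}\qquad(\phi,\psi\in C^\kappa(M),\ n\ge0).$$
\end{definition}

\begin{definition}[Power singularity]
A measurable function $f:M\to[0,\infty)$ has a power singularity of order $\beta$ at $x^*$ if it is bounded outside every neighbourhood of $x^*$ and $f(x)d(x,x^*)^\beta$ has a limit $\Res_{x^*}(f)\in(0,\infty)$ as $x\to x^*$.
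\end{definition}

This includes the observables of~\cite{AL}. We put
$$\alpha=\beta/d,\qquad c_f=\omega_d\,\rho(x^*)\Res_{x^*}(f)^{1/\alpha},$$
so that $\mu(f>t)\sim c_ft^{-1/\alpha}$. Trimming sequences $k(N)$ take positive integer values.

\begin{theorem}\label{main}
Let the system be exponentially mixing, let $f$ have a power singularity of order $\beta>d$ at $x^*$, and let $k(N)=o(N)$.
\begin{itemize}
\item[(a)] If $k(N)/\log\log N\to\infty$, then
\begin{equation}\label{slln}
\lim_{N\to\infty}\frac{S_N^{k(N)}(f)(x)}{N^\alpha k(N)^{1-\alpha}}=\frac{c_f^{\alpha}}{\alpha-1}\quad\text{for almost every }x.
\end{equation}
\item[(b)] If $k$ is nondecreasing and $\liminf_N k(N)/\log\log N<\infty$, then for almost every $x$ the quotient in \eqref{slln} has no finite limit.
\end{itemize}
\end{theorem}

\begin{remark}
Part (a) improves the trimming rate of \cite[Theorem~8]{AL}. It also removes the assumptions of higher-order mixing, slow recurrence, monotonicity of $k$ and smoothness of $f$. In one respect it asks for more: \cite{AL} allows maps that are merely $C^1$. Our proof uses the H\"older continuity of $DT$, and we claim nothing in the $C^1$ case.
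\end{remark}

For $\alpha=1$ the recurrence of $x^*$ does matter. The next theorem identifies the worst case.

\begin{theorem}\label{critical}
Let the system be exponentially mixing, and let $f$ have a power singularity of order $d$ at $x^*$.
\begin{itemize}
\item[(a)] There is $C>0$ such that, if $k(N)=o(N)$ and $k(N)\ge C\log\log\log N$ for large $N$, then
$$\lim_{N\to\infty}\frac{S_N^{k(N)}(f)(x)}{N\log(N/k(N))}=c_f\quad\text{for almost every }x.$$
\item[(b)] If $x^*$ is periodic, there is $c>0$ such that, if $k(N)\le c\log\log\log N$ for large $N$, then $\limsup_N S_N^{k(N)}(f)/(N\log N)=\infty$ almost everywhere.
\end{itemize}
\end{theorem}

Thus the rate found by Schindler~\cite{Sch} for the doubling map is universal. Both strong laws come from the following inequality.

\begin{theorem}\label{devthm}
Let the system be exponentially mixing. There are $r_0>0$ and a summable sequence $(\Delta_j)$ with the following property. For each $\varepsilon>0$ there are $C,c>0$ such that, for all $N=2^j$ and all $B=B_r(x^*)$ with $0<r\le r_0$,
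$$\mu\bigl(|S_N(\one_B)-\xi|>\varepsilon\xi\bigr)\le Ce^{-c\xi}+C\Delta_j\,\xi^{-1/2},\qquad\text{where }\xi=N\mu(B).$$
\end{theorem}

\begin{corollary}[Uniform law for visits]\label{uniform}
Let the system be exponentially mixing. For each $\varepsilon>0$ there is $C_\varepsilon$ such that, for almost every $x$ and all sufficiently large $N$,
$$|S_N(\one_B)(x)-N\mu(B)|\le\varepsilon N\mu(B)$$
simultaneously for all $B=B_r(x^*)$ with $r\le r_0$ and $N\mu(B)\ge C_\varepsilon\log\log N$.
\end{corollary}

\begin{remark}
For exponentially mixing systems on metric spaces, Ganotaki and Persson~\cite{GP} obtain this asymptotic for a sequence of balls with $N\mu(B_N)\ge N^{\epsilon}$. They obtain at least one visit when $N\mu(B_N)\ge(\log N)^{2+\epsilon}$. Because of its second term, Theorem~\ref{devthm} is weaker than the Bernstein-type inequality asked for in \cite[Remark~10]{AL}. That term is summable, so it is harmless for almost sure statements.
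\end{remark}

\part{Proofs}

\section{Returns to small balls}\label{returns}

From now on the system is exponentially mixing. Write $\|\phi\|=\sup|\phi|+\operatorname{Lip}(\phi)$. By mollification, after decreasing $\gamma$, Lipschitz functions satisfy
\begin{equation}\label{mix}
|\Cov(\phi,\psi\circ T^n)|\ll e^{-\gamma n}\|\phi\|\,\|\psi\|.
\end{equation}
In particular $\mu$ is ergodic. Fix a finite atlas containing normal coordinates at $x^*$, whose charts extend smoothly beyond the closures of their domains. By the chain rule there is $K\ge1$ such that, for $n\geq1$, the map $T^n$ is $e^{Kn}$-Lipschitz and satisfies in these charts
\begin{equation}\label{holder}
\|D_xT^n\|\le e^{Kn},\qquad\|D_xT^n-D_yT^n\|\le e^{Kn}|x-y|^\eta.
\end{equation}

A \emph{target} is a ball $B=B_r(x^*)$ with $0<r\le r_0$, where $r_0$ is sufficiently small. Thus $\mu(B)\asymp r^d$. A \emph{visit} is a time $n$ with $T^nx\in B$, and $\cN_I$ is the number of visits in $I$. For $0<s<1$, the indicator of any ball agrees outside a set of measure $O(s)$ with a $1/s$-Lipschitz function with values in $[0,1]$. We call this function its \emph{$s$-smoothing}.

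\begin{lemma}[Separated windows]\label{sep}
There is an integer $A\ge10$ with the following property. Let $I,I'$ be intervals at distance $g\ge A(|I|+|I'|)$. Let $E$ be an event determined by the visits to a ball during $I$, and $E'$ an event determined by the visits to a possibly different ball during $I'$. Then
$$|\mu(E\cap E')-\mu(E)\mu(E')|\ll e^{-g/A}.$$
\end{lemma}

\begin{proof}
The indicator of $E$ is a function of a vector in $\{0,1\}^I$. Extend it to a function $[0,1]^I\to[0,1]$ that is $1$-Lipschitz for the maximum norm, and replace the indicator of the ball by its $s$-smoothing, with $s=e^{-\gamma g/4}$. This changes $\one_E$ on a set of measure $O(s|I|)$. The result has the form $\phi\circ T^{\min I}$ with $\|\phi\|\le2s^{-1}e^{K|I|}$. Do the same for $E'$. By \eqref{mix}, the difference is $\ll gs+e^{-\gamma g}s^{-2}e^{Kg/A}$. This is $O(e^{-g/A})$ if $A\ge5K/\gamma$.
\end{proof}

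The next lemma takes the place of slow recurrence.

\begin{lemma}[Short returns]\label{short}
Fix $D\ge1$. For every target $B=B_r(x^*)$, every interval $I$ and every $y\ge1$, the probability that some subinterval of $I$ with at most $D|\log r|$ elements contains at least $y$ visits is $\ll|I|\mu(B)e^{-cy}$.
\end{lemma}

\begin{proof}
Put $\ell=|\log r|$, $D_0=A(d+1)$ and $C_*=D_0+dK+2$. Fix $\tau>0$ with $(C_*+K)\tau<\eta/4$; in particular $K\tau<\eta/8$. It suffices to prove that, for integers $y\geq0$,
\begin{equation}\label{ret}
\mu\bigl(B\cap\{\cN_{[1,\tau\ell]}\ge y\}\bigr)\ll e^{-\tau y/2}\mu(B).
\end{equation}
Indeed, a subinterval as in the lemma splits into boundedly many pieces with at most $\tau\ell$ elements. One piece contains at least $cy$ visits, and we sum \eqref{ret} over the possible times of its first visit.

Let $p\ge1$ be minimal with $T^pB\cap B\ne\emptyset$. We may assume $p\le\tau\ell$. Work in normal coordinates at $x^*=0$, and write $g=T^p$ and $W=D_0g$. Then $|g(0)|\le2re^{Kp}$.

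\emph{Step 1: $W$ has spectral radius at least $e^{\tau p}$.} Suppose not, and put $a_0=\lceil D_0\ell/p\rceil$. Write a Schur form of $W$ as a diagonal plus a strictly triangular matrix. In the expansion of its $a$th power, every word with at least $d$ triangular factors vanishes. Hence, for $a\le a_0$ and small $r$,
$$\|W^a\|\le C(a+1)^de^{dKp}e^{\tau pa}\le r^{-C_*\tau}.$$
If $|v|\le r^{1-\eta/4}$, then \eqref{holder} gives $|g(v)-Wv|\le3re^{Kp}$, because $(1-\eta/4)(1+\eta)\ge1$. By induction on $a\le a_0$, every $v\in B$ therefore satisfies
$$|g^a(v)|\le r^{-C_*\tau}\bigl(r+3a_0r^{1-K\tau}\bigr)\le r^{1-\eta/4}.$$
So $T^{a_0p}B\subset B'=B_{\sqrt r}(x^*)$. But Lemma~\ref{sep} gives
$$\mu(B\cap T^{-a_0p}B')\le\mu(B)\mu(B')+O(r^{d+1})<\mu(B),$$
a contradiction.

\emph{Step 2: the measure of a return.} Let $p\le n\le\tau\ell$ with $T^nB\cap B\neq\emptyset$, and put $a=\lceil n/p\rceil$. For $i\le a$ we have $|g^i(0)|\le2are^{Kap}\le\sqrt r$. Hence
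$$\|D_0g^a-W^a\|\le ae^{Kap}r^{\eta/2}\le\tfrac12.$$
By Step~1, $\|D_0g^a\|\ge\frac12e^{\tau n}$, and so $\sigma:=\|D_0T^n\|\ge\frac12e^{\tau n-Kp}$. On $B$, the derivative $DT^n$ differs from $D_0T^n$ by at most $e^{Kn}r^\eta\le\sigma/2$. Thus every line parallel to a most expanded vector of $D_0T^n$ meets $B\cap T^{-n}B$ in length at most $4r/\sigma$. It follows that
$$\mu(B\cap T^{-n}B)\ll e^{Kp-\tau n}\mu(B).$$
The $y$th return of a point of $B$ happens at a time $n\ge yp$. Summing over these $n$ proves \eqref{ret} for $y\ge2K/\tau$. For smaller $y$ it is trivial.
\end{proof}

Put $L=\lceil A(2d+1)|\log r|\rceil$. Lemma~\ref{sep} gives
\begin{equation}\label{pair}
\mu(B\cap T^{-n}B)\le2\mu(B)^2\qquad(n\ge L).
\end{equation}
It also gives $\sum_{n\ge L}|\mu(B\cap T^{-n}B)-\mu(B)^2|\ll\mu(B)$. By Lemma~\ref{short},
$$L\sum_{0\le n<L}\mu(B\cap T^{-n}B)\le\E\,\cN_{[0,2L)}^2\ll L\mu(B).$$
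Consequently, for every target and every interval $I$,
\begin{equation}\label{var}
\Var\cN_I\ll|I|\mu(B).
\end{equation}

\begin{lemma}[Windows with small mean]\label{smallmean}
Fix an integer $l\ge1$. For every target $B$, every interval $I$ and every $y\ge1$,
$$\mu(\cN_I\ge y)\ll q^l+qe^{-cy},\qquad\text{where }q=|I|\mu(B).$$
\end{lemma}

\begin{proof}
Put $L'=\lceil Ald|\log r|\rceil$; we may assume $L'\ge10A$. Call a sequence of times $t_1,t_2,\dots$ \emph{sparse} if each $t_{i+1}$ is at distance at least $\max(L',A(|J_i|+1))$ from the smallest interval $J_i$ containing $t_1,\dots,t_i$. By Lemma~\ref{sep} and induction, a given sparse sequence of length $l$ consists of visits with probability $O(\mu(B)^l)$. Hence $I$ contains a sparse sequence of $l$ visits with probability $O(q^l)$.

We claim that any $(10A)^{i-1}$ times at mutual distances at least $L'$ contain a sparse sequence of length $i$. This is trivial for $i=1$. For $i\ge2$, let $\Theta\ge10A$ be their diameter, and cut their convex hull into $10A$ equal segments. By induction, one segment contains a sparse sequence of length $i-1$. One of the two extreme times is at distance at least $0.4\Theta$ from that segment, while $A(|J_{i-1}|+1)\le0.3\Theta$. Appending this time proves the claim.

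If there is no sparse sequence of $l$ visits, then the visits are covered by at most $(10A)^{l-1}$ intervals with $L'$ elements. One of these contains a fixed fraction of the visits, and Lemma~\ref{short} applies.
\end{proof}

\section{Finite-time Lyapunov exponents}\label{lyap}

Let $\sigma_1\ge\dots\ge\sigma_d$ denote singular values. For $0\le l\le d$ put
$$\Phi_l(x,n)=\sum_{i\le l}\log^+\sigma_i(D_xT^n)=\log\max_{0\le i\le l}\|\wedge^iD_xT^n\|.$$
The second expression shows that $\Phi_l$ is a subadditive cocycle. It is non-negative and $O(n)$. By Kingman's subadditive ergodic theorem~\cite{Ki}, $\Phi_l(x,n)/n$ converges almost surely to $\Lambda_l=\inf_n\E\Phi_l(\cdot,n)/n$. The numbers $\lambda_l=\Lambda_l-\Lambda_{l-1}$ are non-negative and nonincreasing. Define
$$\cI_n(\epsilon)=\{x:\max_l|\Phi_l(x,n)-n\Lambda_l|>\epsilon n\}.$$
By \eqref{holder}, $\Phi_l(\cdot,n)$ is $\eta$-H\"older with constant $e^{O(n)}$. So for fixed $\epsilon>0$, the distance from $\cI_n(\epsilon)$ to the complement of $\cI_n(\epsilon/2)$ is at least $e^{-O(n)}$. Hence there are functions $b_n$ with
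\begin{equation}\label{bn}
\one_{\cI_n(\epsilon)}\le b_n\le\one_{\cI_n(\epsilon/2)},\qquad\|b_n\|\le e^{O(n)}.
\end{equation}

\begin{lemma}[Summability]\label{summable}
For every $\epsilon>0$ we have $\sum_i\mu(\cI_{2^i}(\epsilon))<\infty$.
\end{lemma}

\begin{proof}
Fix a large integer $V$. We first check that $\Phi_l(T^{Vn}x,n)/n\to\Lambda_l$ almost surely. The lower bound follows from
$$\Phi_l(T^{Vn}x,n)\ge\Phi_l(x,(V+1)n)-\Phi_l(x,Vn).$$
For the upper bound, cut an orbit into blocks of a fixed length $q$ and average over the $q$ offsets. This gives
$$\Phi_l(y,n)\le\frac1q\sum_{s<n}\Phi_l(T^sy,q)+O(q).$$
Take $y=T^{Vn}x$, apply Birkhoff's theorem, and then take the infimum over $q$.

It follows that the variables $X_i=b_{2^i}\circ T^{V2^i}$ almost surely vanish for all large $i$. For $i<j$, \eqref{mix} and \eqref{bn} give
$$|\Cov(X_i,X_j)|\ll e^{-\gamma V2^{j-1}+O(2^j)},$$
which is summable over all pairs if $V$ is large enough. The partial sums $\Sigma_j=\sum_{i\le j}X_i$ therefore satisfy $\Var\Sigma_j\le\E\Sigma_j+O(1)$. If $\E\Sigma_j\to\infty$, then $\Sigma_j\to\infty$ in probability by Chebyshev's inequality, which is impossible. Hence $\sum_i\E b_{2^i}<\infty$.
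\end{proof}

\section{Decorrelation from the past}\label{decor}

Put $K_1=K+2$, and give $M^n$ the maximum metric. The point of the following estimate is that the lag $H$ does not depend on the length $n$ of the past.

\begin{proposition}\label{key}
There are an integer $H\ge1$ and a sequence $(\Delta_i)_{i\ge0}$ with
\begin{equation}\label{Delta}
\sum_i\Delta_i<\infty,\qquad\Delta_i\ge(i+1)^{-2},\qquad\Delta_i\le2^{|i-j|/8}\Delta_j,
\end{equation}
such that the following holds. Let $h=2^i$, $U=T^h$ and $n\ge1$. Let $\Xi:M^n\to[-1,1]$ and $\phi:M\to[-1,1]$ be $e^{K_1h}$-Lipschitz, and put $F(x)=\Xi(x,Ux,\dots,U^{n-1}x)$. Then
$$|\Cov(F,\phi\circ U^{n+H})|\ll n^2\Delta_i^{1/2}.$$
\end{proposition}

We shall insert a small random jump into the orbit at time $nh$. After the jump, two-point mixing applies. The next lemma allows us to absorb the jump by an almost volume-preserving change of the initial point.

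\begin{lemma}[Shadowing a jump]\label{shadow}
For $0\le j\le n+H$, let $X_j=E_j^+\oplus E_j^-$ be a $d$-dimensional direct sum of Euclidean spaces, with the norm $\|(w,z)\|=\max(|w|,|z|)$. For $0\le j<n+H$, let $g_j:X_j\to X_{j+1}$ be a $C^1$ map of the form
$$g_j(w,z)=(P_jw,0)+R_j(w,z),\qquad\|DR_j\|\le\mathsf L,\qquad\mathsf L\|P_j^{-1}\|\le\theta,$$
where $P_j:E_j^+\to E_{j+1}^+$ is a linear isomorphism, $\mathsf L\ge1$, $\theta\le1/4$ and $(n+H)\theta\le1$. Let $v\in X_n$.

Then there is a $C^1$ diffeomorphism $\pi$ of $X_0$, with Jacobian $1+O((n+H)\theta)$, with the following property. If $x_{j+1}=g_j(x_j)$, $y_0=\pi(x_0)$ and
$$y_{j+1}=g_j(y_j)\quad(j\ne n-1),\qquad y_n=g_{n-1}(y_{n-1})+v,$$
then $\|x_j-y_j\|\le2\mathsf L^H\|v\|$ for $0\le j\le n+H$.
\end{lemma}

\begin{proof}
Consider the graph of a $C^1$ map $E_j^+\to E_j^-$ of slope at most $1$. On this graph, the first component of $g_j$ is $P_j$ composed with a $\theta$-Lipschitz perturbation of the identity. It is therefore a diffeomorphism onto $E_{j+1}^+$ with Jacobian $(1+O(\theta))\det P_j$. The image is a graph of slope at most $\theta/(1-\theta)\le1$. Adding $v$ does not affect these statements.

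Fix $z\in E_0^-$. Let $\Theta_z(w)$ and $\Theta_z'(w)$ be the $E^+_{n+H}$-components of the last point of the trajectory of $(w,z)$, without and with the jump. Both are diffeomorphisms with Jacobian $(1+O((n+H)\theta))\prod_j\det P_j$. Define
$$\pi(w,z)=\bigl((\Theta_z')^{-1}\Theta_z(w),\,z\bigr).$$
This is a $C^1$ diffeomorphism with the required Jacobian.

Let $a_j$ and $b_j$ be the norms of the $E_j^+$- and $E_j^-$-components of $x_j-y_j$. By construction $b_0=a_{n+H}=0$. At a step without a jump,
$$a_j\ge b_j\quad\Longrightarrow\quad a_{j+1}\ge3\mathsf La_j\ \text{ and }\ b_{j+1}\le\mathsf La_j.$$
Since $b_0=0$, we get $b_j\le a_j\le a_{n-1}$ for $j<n$. Since $a_{n+H}=0$, we get $a_j\le b_j$ for $j\ge n$, and hence $b_{j+1}\le\mathsf Lb_j$ for these $j$. At the jump,
$$3\mathsf La_{n-1}-\|v\|\le a_n\le b_n\le\mathsf La_{n-1}+\|v\|.$$
Thus $\mathsf La_{n-1}\le\|v\|$ and $b_n\le2\|v\|$, which proves the bound.
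\end{proof}

\begin{proof}[Proof of Proposition~\ref{key}]
\emph{Step 1: Constants.} Choose a power of two $K_2$ such that $\delta=2^{-K_2h}$ satisfies, for all $h\ge1$,
$$\delta\le e^{-K_1h},\qquad e^{Kh}\delta^\eta\le e^{-h}.$$
Choose $H$ with $\gamma H\ge K_1+K_2+4$. Let $u$ be the number of positive $\lambda_l$. Put $\lambda=\lambda_u$, or $\lambda=1$ if $u=0$, and
$$\epsilon=\min\Bigl(\frac\lambda{30},\frac1{12H}\Bigr),\qquad\delta'=\delta e^{-3h},\qquad\theta=e^{-\lambda h/2}.$$

Cover $M$ by finitely many small balls and take successive differences. This gives a partition of $M$ into sets $\Omega_a$, each relatively compact in a chart, such that the $s$-neighbourhood of their boundaries has volume $O(s)$. Let $\Leb$ be the measure equal on each $\Omega_a$ to Lebesgue measure in its chart. The density $\varrho=d\mu/d\Leb$ is bounded.

Let $\mathcal Q_t$ be the partition obtained by cutting each $\Omega_a$ along the dyadic cubes of side $2^{-t}$. Let $\varrho_t$ be the conditional expectation of $\varrho$ on $\mathcal Q_t$ with respect to $\Leb$. Put
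$$e_i=\mu(\cI_{2^i}(\epsilon/2))+\mu(\cI_{2^{i+1}}(\epsilon/2))+\|\varrho_{2^{i+1}}-\varrho_{2^i}\|_{L^2(\Leb)}^2+(i+1)^{-2}.$$
This sequence is summable, by Lemma~\ref{summable} and the orthogonality of martingale differences. Then $\Delta_j=\sum_i2^{-|i-j|/8}e_i$ satisfies \eqref{Delta}, and $e_i\le\Delta_i$.

We may assume that $i$ is large and $n^2\Delta_i^{1/2}\le1$. Then $(n+H)\theta\le1$. Subtracting the mean, we also assume $\E\phi=0$ and $|\phi|\le2$. Errors of size $ne^{-ch}$ are admissible, because $e^{-ch}\ll\Delta_i$.

\emph{Step 2: Flattening the density.} Put $t=K_2h$ and $\nu=\varrho_t\Leb$. If $|\psi|\le2$ and $\|\psi\|\le e^{O(nh)}$, then
\begin{equation}\label{flat}
\Bigl|\int\psi\,d\mu-\int\psi\,d\nu\Bigr|\ll n\Delta_i^{1/2}.
\end{equation}
Indeed, choose $t'=2^{i'}\ge t$ with $t'\asymp nh$, so large that $\psi$ varies by at most $e^{-h}$ on each element of $\mathcal Q_{t'}$. Replacing $\varrho$ by $\varrho_{t'}$ changes the integral by $O(e^{-h})$. Moreover,
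$$\|\varrho_{t'}-\varrho_t\|_{L^2(\Leb)}^2\le\sum_{i\le s<i'}\Delta_s\ll n\Delta_i.$$

Call an element of $\mathcal Q_t$ a \emph{cell} if it is a whole cube, of side $\delta$. Let $\Gamma$ consist of the points that lie in no cell or are within $\delta e^{-h}$ of the boundary of their cell. The $\delta e^{-h}$-neighbourhood of $\Gamma$ has measure $O(e^{-h})$. Define
$$G=\{x:\ U^jx\notin\Gamma\cup\cI_h(\epsilon)\cup\cI_{2h}(\epsilon)\ \text{ for }0\le j\le n+H\}.$$
By \eqref{bn}, the indicator of the excluded set is dominated by a function $b:M\to[0,1]$ with $\|b\|\le e^{O(h)}$ and $\E b\ll\Delta_i$. Applying \eqref{flat} to each $b\circ U^j$ gives
\begin{equation}\label{Gc}
\nu(M\setminus G)\ll n^2\Delta_i^{1/2}.
\end{equation}

\emph{Step 3: A model for each itinerary.} Partition $G$ into sets $G_{\mathbf Q}$ according to the sequence $\mathbf Q=(Q_0,\dots,Q_{n+H})$ of cells containing the points $U^jx$. Fix a non-empty $G_{\mathbf Q}$ and a point $\bar x$ in it. Let $X_j$ be the tangent space at $U^j\bar x$ with its Riemannian norm, and let $A_j=D_{U^j\bar x}U$. Using the chart of $Q_j$, translated so that $U^j\bar x$ is the origin, regard $Q_j$ as a subset of $X_j$.

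By \eqref{holder}, $\|DU-A_j\|\ll e^{-h}$ on the ball of radius $O(\delta)$ about the origin. Multiplying $U-A_j$ by a bump function gives a $C^1$ map $g_j:X_j\to X_{j+1}$ that equals $U$ on $Q_j$ and satisfies $\|Dg_j-A_j\|\le1$ everywhere.

Since $\bar x\in G$, we have
\begin{equation}\label{sv}
\begin{gathered}
\sigma_u(A_j)\ge e^{(\lambda-2\epsilon)h},\qquad\sigma_{u+1}(A_j)\le e^{2\epsilon h},\\
\|\wedge^u(A_jA_{j-1})\|\ge e^{-4\epsilon h}\|\wedge^uA_j\|\,\|\wedge^uA_{j-1}\|.
\end{gathered}
\end{equation}
If $u=0$ or $u=d$, statements about non-existent singular values or trivial subspaces are to be omitted. Let $A_j^+$ be obtained from $A_j$ by keeping only the $u$ largest singular values in a singular value decomposition. Put
$$E_j^+=\operatorname{im}A_{j-1}^+,\qquad E_j^-=\ker A_j^+.$$
At $j=0$ and $j=n+H$, take the undefined space to be the orthogonal complement of the defined one.

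Let $\Pi_j:E_j^+\to(E_j^-)^\perp$ be the orthogonal projection. For $0<j<n+H$,
$$\|\wedge^u(A_j^+A_{j-1}^+)\|=|\det\Pi_j|\,\|\wedge^uA_j\|\,\|\wedge^uA_{j-1}\|.$$
Also $\|\wedge^uA_j-\wedge^uA_j^+\|\le e^{(4\epsilon-\lambda)h}\|\wedge^uA_j\|$. Comparison with \eqref{sv} yields $|\det\Pi_j|\ge\frac12e^{-4\epsilon h}$. All singular values of $\Pi_j$ are at most $1$, so each of them is at least $\frac12e^{-4\epsilon h}$.

Hence $X_j=E_j^+\oplus E_j^-$, and the two projections have norm at most $3e^{4\epsilon h}$. The map $P_j=A_j^+|_{E_j^+}$ satisfies $\|P_j^{-1}\|\le2e^{(6\epsilon-\lambda)h}$. In the maximum norms, $R_j=g_j-A_j^+$ satisfies $\|DR_j\|\le12e^{6\epsilon h}$. By the choice of $\epsilon$, Lemma~\ref{shadow} applies with $\mathsf L=e^{7\epsilon h}$ and the $\theta$ of Step~1.

\emph{Step 4: Inserting a jump.} Let $\chi:M\to[0,1]$ be a cutoff with Lipschitz constant $O(e^h/\delta)$. It vanishes outside the cells and within $\delta e^{-h}/4$ of their boundaries. In each cell it equals $1$ at distance at least $\delta e^{-h}/2$ from the boundary. For $v\in[-\delta',\delta']^d$, define $J_v(y)=y+\chi(y)v$ in the cells and $J_v(y)=y$ elsewhere. The maps $J_v:M\to M$ are uniformly Lipschitz.

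Fix $v$. On each $G_{\mathbf Q}$, let $\pi$ be the map given by Lemma~\ref{shadow} for the model of Step~3. For $x\in G_{\mathbf Q}$, the model trajectory with a jump that starts at $\pi(x)$ stays within
$$O(e^{(7H+4)\epsilon h}\delta')\le\delta e^{-2h}$$
of the points $U^jx$. These points avoid $\Gamma$. So the model trajectory lies in the cells $Q_j$, and $\chi=1$ at the point just before the jump. It therefore coincides with the actual sequence
\begin{equation}\label{pseudo}
y,\ Uy,\ \dots,\ U^{n-1}y,\ J_vU^ny,\ UJ_vU^ny,\ \dots,\ U^HJ_vU^ny,\qquad y=\pi(x).
\end{equation}
The point $y$ determines the cells visited by \eqref{pseudo}. The sets $\pi(G_{\mathbf Q})$ are thus disjoint, and $\pi:G\to M$ is injective. Moreover, $\pi$ maps $G_{\mathbf Q}$ into $Q_0$, where $\nu$ has constant density. Hence $\pi_*(\nu|_G)$ has density $1+O(n\theta)$ with respect to $\nu$ on $\pi(G)$. By \eqref{Gc}, it is within $O(n^2\Delta_i^{1/2})$ of $\nu$ in total variation.

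Since $\Xi$ and $\phi$ are $e^{K_1h}$-Lipschitz and $\delta\le e^{-K_1h}$, for $x\in G$ we have
$$F(x)\phi(U^{n+H}x)=F(y)\phi(U^HJ_vU^ny)+O(e^{-2h}).$$
Put $\psi=\phi\circ U^H$, and let $\Psi$ be the average of $\psi\circ J_v$ over $v\in[-\delta',\delta']^d$. Integrating over $G$ and averaging over $v$, we obtain
\begin{equation}\label{jumped}
\int F\cdot\phi\circ U^{n+H}\,d\nu=\int F\cdot\Psi\circ U^n\,d\nu+O(n^2\Delta_i^{1/2}).
\end{equation}

\emph{Step 5: Mixing after the jump.} We have $|\Psi|\le2$ and $\|\Psi\|\le e^{O(h)}$. By the invariance of $\mu$ and two applications of \eqref{flat},
$$\Bigl|\int F\cdot\Psi\circ U^n\,d\nu\Bigr|\le\int|\Psi|\circ U^n\,d\nu=\int|\Psi|\,d\nu+O(n\Delta_i^{1/2}).$$
Let $\varsigma=\one_{M\setminus\Gamma}\operatorname{sign}\Psi$. Let $\bar\varsigma$ be its convolution, within each cell, with the uniform distribution on $[-\delta',\delta']^d$. This function vanishes near the boundaries of the cells; extend it by zero outside them. Then $|\bar\varsigma|\le1$ and $\|\bar\varsigma\|\ll1/\delta'$. As $\nu$ has constant density on cells,
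$$\int_{M\setminus\Gamma}|\Psi|\,d\nu=\int\bar\varsigma\,\psi\,d\nu=\int\bar\varsigma\cdot\phi\circ U^H\,d\mu+O(n\Delta_i^{1/2}).$$
By \eqref{mix}, the last integral is $\ll e^{-\gamma Hh}e^{(K_2+3)h}e^{K_1h}\le e^{-h}$. Also $\nu(\Gamma)\ll e^{-h}$. So both sides of \eqref{jumped} are $O(n^2\Delta_i^{1/2})$. A final application of \eqref{flat}, to $F\cdot\phi\circ U^{n+H}$, completes the proof.
\end{proof}

\section{Deviations of visit counts}\label{dev}

For large $j$, let $w_j$ be the largest power of two not exceeding $\Delta_j^{-1/120}$. Then $w_j\to\infty$ and $w_j\le(j+1)^{1/60}$. In the three lemmas of this section, $j$ is large and $B$ is a target with
\begin{equation}\label{regime}
N=2^j,\qquad w=w_j,\qquad1\le\xi=N\mu(B)\le w.
\end{equation}
Cut $[0,N)$ into $m=w^{10}$ \emph{fine blocks} of length $h=N/m$. Let $Y_0,\dots,Y_{m-1}$ be their numbers of visits, and let $q=\xi/m$ be the common mean.

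\begin{lemma}[Independent blocks]\label{tv}
The law of $(Y_0,\dots,Y_{m-1})$ is within $O(w^{-8})$, in total variation, of the product of its marginals.
\end{lemma}

\begin{proof}
Fix $a\ge1$. Let $X=(Y_0,\dots,Y_{a-H-1})$, which may be empty, and let $X'$ consist of the remaining predecessors of $Y_a$. For every event $E$ determined by $X$ and every integer $y$,
\begin{equation}\label{alpha}
|\mu(E\cap\{Y_a=y\})-\mu(E)\mu(Y_a=y)|\ll m^{-3}.
\end{equation}
To see this, replace $\one_B$ by its $e^{-h}$-smoothing, at a cost $O(Ne^{-h})$. The count in $[0,h)$ becomes an $e^{K_1h}$-Lipschitz function. Extend the indicators of the two events to $1$-Lipschitz functions of the counts, and apply Proposition~\ref{key} with $2^i=h$ and $n=a-H$. The resulting bound is
$$m^2\Delta_i^{1/2}\le m^3\Delta_j^{1/2}\le m^3w^{-60}=m^{-3}.$$

Next, $\mu(X'\ne0,\,Y_a\ge1)\ll q^2$. Indeed, on this event either two visits in the blocks concerned are at distance at least $L$, or there is a visit among the first $L$ times of block $a$. The first possibility has probability $O(q^2)$ by \eqref{pair}. The second has probability at most $L\mu(B)=qL/h\le q^2$. Clearly $\mu(X'\ne0)\mu(Y_a\ge1)\ll q^2$ as well.

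Write $\mathsf p$ for the probability mass functions, and consider
$$\sum_{x,x',y}|\mathsf p(x,x',y)-\mathsf p(x,x')\mathsf p(y)|.$$
For fixed $x,x'$ the differences sum to zero over $y$. We may therefore restrict to $y\ge1$, at the cost of a factor $2$. By the previous paragraph, we may then delete the variable $x'$ at a cost $O(q^2)$. Each $y\le m$ now contributes $O(m^{-3})$ by \eqref{alpha}. The values $y>m$ contribute at most $2q/m$ by Markov's inequality. Since $q\ge1/m$, the sum is $O(q^2)$. Adding over $a$ gives the bound $O(mq^2)=O(w^{-8})$.
\end{proof}

\begin{lemma}[A first deviation bound]\label{first}
Fix $\varepsilon\in(0,1)$. For every union $S$ of fine blocks,
$$\mu\bigl(\bigl|\cN_S-|S|\mu(B)\bigr|>\varepsilon\xi\bigr)\ll e^{-c\xi}+w^{-8}.$$
\end{lemma}

\begin{proof}
By Lemma~\ref{tv} we may treat the $Y_a$ as independent. Let $\hat Y_a=Y_a$ if all visits in block $a$ are at mutual distances less than $2L$, and $\hat Y_a=0$ otherwise. In the second case, every visit in the block has another at distance at least $L$. So $\E(Y_a-\hat Y_a)\le2q^2$ by \eqref{pair}. Replacing every $Y_a$ by $\hat Y_a$ therefore changes both the probability and the mean by $O(w^{-8})$.

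Lemma~\ref{short} gives $\mu(\hat Y_a\ge y)\ll qe^{-cy}$ for $y\ge1$. Hence, for $|s|\le c/2$,
$$\log\E e^{s(\hat Y_a-\E\hat Y_a)}\le\E\bigl(e^{s\hat Y_a}-1-s\hat Y_a\bigr)\ll s^2q.$$
Chernoff's bound, with $|s|$ a small multiple of $\varepsilon$, finishes the proof.
\end{proof}

The term $w^{-8}$ is of order $\Delta_j^{1/15}$ and need not be summable. To improve it, cut $[0,N)$ into $w^2$ equal \emph{coarse blocks}, each a union of fine blocks. For a set $S$ of indices of coarse blocks, let $Z_S$ be the number of visits in these blocks minus its mean. Put
$$\cP(y)=\max_S\mu(|Z_S|>y).$$

\begin{lemma}[Squaring the error]\label{square}
There is a constant $K_*\ge1$ such that, for all $y>0$,
$$\cP(K_*y)\ll w^4\cP(y)^2+\mu\bigl(\max_a|Z_{\{a\}}|>y\bigr)+N^{-1}.$$
\end{lemma}

\begin{proof}
Let $D\ge4A$ be a power of two, and define $s_0$ by $2^{s_0}=2D$. Fix $S$. To each interval $J$ of indices, with $n=|J|$, we attach a decomposition of all indices.

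The \emph{near zone} is $J$ together with $Dn$ indices on each side. On either side, the $s$th \emph{shell}, $s\ge0$, consists of the indices separated from $J$ by at least $2^sDn$ and fewer than $2^{s+1}Dn$ others. Cut each shell into $D$ intervals with $2^sn$ elements. A \emph{family} is the union of those intervals that lie on a given side, occupy a given position within their shell, and have $s$ in a given residue class modulo $s_0$. There are $2Ds_0$ families. Indices outside $[0,w^2)$ are ignored.

Consider the member of a family $\mathcal F$ in shell $s$. The smallest interval containing $J$ and the earlier members has at most $2^{s+1}n$ elements. The gap between it and the new member is at least $(D-1)2^sn\ge3A\,2^sn$. Thus Lemma~\ref{sep} applies, with a gap in time of at least $N/w^2\ge\sqrt N$.

Each count takes at most $N+1$ values. Adding the members one at a time, we see that the contributions to $Z_S$ of $J$ and of the members of $\mathcal F$ are jointly independent, up to $O(N^2e^{-\sqrt N/A})$ in total variation. In particular,
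\begin{equation}\label{two}
\mu\bigl(|Z_{S\cap J}|>y,\ |Z_{S\cap\mathcal F}|>y\bigr)\le\cP(y)^2+O(N^{-2}).
\end{equation}

Put $K_*=4D+2+2Ds_0$. Suppose that $|Z_S|>K_*y$ and $\max_a|Z_{\{a\}}|\le y$. Let $J$ be a shortest interval with $|Z_{S\cap J}|>y$. Then $|J|\ge2$, so its near zone is a union of at most $4D+2$ intervals shorter than $J$. By minimality, the near zone contributes at most $(4D+2)y$ in absolute value. Hence one of the families has $|Z_{S\cap\mathcal F}|>y$. Now sum \eqref{two} over the $O(w^4)$ pairs $(J,\mathcal F)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{devthm}]
We may assume $\varepsilon<1$ and $\xi\ge1$. By \eqref{var}, the probability in question is $O(1/\xi)$. This settles bounded $j$ and the range $\xi\ge\Delta_j^{-2}$. Let $j$ be large and $\xi<\Delta_j^{-2}$. It is enough to prove the bound $O(e^{-c\xi}+\Delta_j^2)$.

\emph{Case 1: $\xi\le w$.} We show that, for every fixed integer $l$,
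\begin{equation}\label{amplified}
\mu\bigl(|\cN_{[0,N)}-\xi|>\varepsilon\xi\bigr)\ll e^{-c\xi}+w^{-l}.
\end{equation}
Choose $n_0$ with $2^{n_0+2}\ge l$, and put $y_0=\varepsilon K_*^{-n_0}\xi$. A coarse block has mean at most $1/w$. By Lemmas~\ref{first} and~\ref{smallmean}, there is $C_1$ such that $\xi\ge C_1\log w$ implies $y_0\ge1$ and
$$\cP(y_0)\ll w^{-8},\qquad\mu\bigl(\max_a|Z_{\{a\}}|>y_0\bigr)\ll w^{-l-4}.$$
By Lemma~\ref{square}, the numbers $p_n=w^4\cP(K_*^ny_0)$ then satisfy
$$p_0\ll w^{-4},\qquad p_{n+1}\ll p_n^2+w^{-l}.$$
Hence $p_{n_0}\ll w^{-l}$, which gives \eqref{amplified}. If instead $\xi<C_1\log w$, then $w^{-8}\le e^{-8\xi/C_1}$, and Lemma~\ref{first} gives \eqref{amplified} directly. Taking $l=240$ finishes this case.

\emph{Case 2: $w<\xi<\Delta_j^{-2}$.} Choose $s$ with $\frac12\sqrt w<2^{-s}\xi\le\sqrt w$. Then $2^s\le\Delta_j^{-2}$, so $s=O(\log j)$ and, by \eqref{Delta}, $\Delta_{j-s}\le\Delta_j^{3/4}$. Thus $w_{j-s}\ge\frac12w^{3/4}\ge2^{-s}\xi$.

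Cut $[0,N)$ into $2^s$ equal windows. Each satisfies \eqref{regime} with $j-s$ in place of $j$. By \eqref{amplified} with $l=640$, each has relative error larger than $\varepsilon$ with probability
$$\ll e^{-c\sqrt w}+w^{-480}\ll\Delta_j^4.$$
Summing over the windows gives $O(\Delta_j^2)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{uniform}]
Let $\varepsilon<1$, and fix $s$ with $2^{-s}\le\varepsilon$. Take the decreasing sequence of targets that starts with $B_{r_0}(x^*)$ and whose measures form a geometric progression of ratio $1/(1+\varepsilon)$. For each $j$, cut $[0,2^{j+1})$ into $2^{s+1}$ equal windows. Consider those targets in the sequence for which the mean number of visits per window is at least $C'\log j$.

Apply Theorem~\ref{devthm} and sum over these targets and windows. If $C'$ is large, the probability that some count has relative error larger than $\varepsilon$ is $O(j^{-2}+\Delta_{j-s})$. By the Borel--Cantelli lemma, this almost surely happens for only finitely many $j$.

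Now let $2^j\le N<2^{j+1}$, and let $B$ be a target with $N\mu(B)\ge C_\varepsilon\log\log N$, where $C_\varepsilon=2^{s+3}C'$. Squeeze $B$ between two consecutive targets of the sequence, and $[0,N)$ between two unions of windows. The relative error is $O(\varepsilon)$ with an absolute constant, and it remains to rescale $\varepsilon$.
\end{proof}

\section{Intermediately trimmed SLLN}\label{suff}

Counting the terms that exceed $t$ gives the identity
\begin{equation}\label{cake}
S_N^k(f)=\int_0^\infty\bigl(S_N(\one_{\{f>t\}})-k\bigr)_+\,dt.
\end{equation}
Almost every orbit avoids $x^*$. Apart from that point, $\{f>t\}$ lies between two balls about $x^*$ whose measures are both asymptotic to $c_ft^{-1/\alpha}$. Corollary~\ref{uniform} therefore has the following consequence. For each $\varepsilon\in(0,1)$ there is $t_0$ such that, if $k=k(N)$ satisfies \eqref{loglog}, then almost surely, for large $N$,
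\begin{equation}\label{levels}
\left|\frac{S_N(\one_{\{f>t\}})}{c_fNt^{-1/\alpha}}-1\right|\le\varepsilon\qquad\text{for }t_0\le t\le t_N:=\Bigl(\frac{2c_fN}{k}\Bigr)^\alpha.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}(a)]
At $t=t_N$ the count is less than $k$. The integrand in \eqref{cake} thus vanishes for $t\ge t_N$. The range $t\le t_0$ contributes $O(N)$. Up to $O(N)$, the trimmed sum therefore lies between the two numbers
$$\int_0^\infty\bigl((1\pm\varepsilon)c_fNt^{-1/\alpha}-k\bigr)_+\,dt=\frac{(1\pm\varepsilon)^\alpha c_f^\alpha}{\alpha-1}N^\alpha k^{1-\alpha}.$$
Since $k=o(N)$ and $\alpha>1$, we have $N=o(N^\alpha k^{1-\alpha})$. Let $\varepsilon\to0$ along a sequence.
\end{proof}

\section{Necessity of the trimming condition}\label{nec}

We show that, infinitely often, a short window contains so many visits that the trimmed sum grows too quickly.

\begin{proof}[Proof of Theorem~\ref{main}(b)]
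By monotonicity, there are a constant $C_0$ and infinitely many $J$ with $k(2^J)\le C_0\log J$. For such $J$, call $j\in[J/2,J]$ \emph{usable} if $k(2^{j-1})=k(2^j)=:k_j$ and $\Delta_j\le1/J$. The first condition excludes $O(\log J)$ indices, and the second excludes $o(J)$ by summability. Hence there are $\gg J$ usable indices.

\emph{Step 1: The events.} Fix $\Theta>0$ and a large $V$. Choose $V'$ with $\frac12V'(c_f/V)^\alpha>2^\alpha\Theta$. Let $\tau\le1/(8A)$ be a negative power of two, to be chosen below. For usable $j$, put $N=2^{j-1}$ and take the target $B$ with $N\mu(B)=Vk_j$. Define
$$E_j=\{\cN_{[0,N)}\ge k_j\},\qquad F_j=\{\cN_{[N,N+\tau N)}\ge y_j\},\qquad y_j=\lceil V'\tau k_j\rceil.$$
For large $j$, we have $f\ge\frac12(c_fN/(Vk_j))^\alpha$ on $B\setminus\{x^*\}$. By \eqref{cake}, almost everywhere on $E_j\cap F_j$,
$$S_{N+\tau N}^{k_j}(f)-S_N^{k_j}(f)\ge\tfrac12V'\tau(c_f/V)^\alpha N^\alpha k_j^{1-\alpha}.$$
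Suppose that the quotient in \eqref{slln} has a limit at most $\Theta$ at $x$. As $k$ is constant on $[N,2N]$ and $(1+\tau)^\alpha-1\le2^\alpha\tau$, the left side is then at most $(2^\alpha\tau\Theta+o(1))N^\alpha k_j^{1-\alpha}$. So almost every such $x$ belongs to only finitely many of the sets $E_j\cap F_j$.

\emph{Step 2: Their probabilities.} By \eqref{var}, $\mu(E_j)\ge1-C_2/V$, with $C_2$ independent of $V$. For usable $j$ we have $w_j\gg J^{1/120}$, while $2N\mu(B)=O(\log J)$. Lemma~\ref{tv} thus applies to the interval $[0,2N)$, with error $O(J^{-1/15})$.

Let $p=\mu(Y_a\ge1)$. By \eqref{var} and the Cauchy--Schwarz inequality, $cq\le p\le q$. The window $[N,N+\tau N)$ consists of $m'=\tau m/2$ fine blocks, and $m'q=\tau Vk_j$. In the independent model, exactly $y_j$ of these blocks are visited with probability at least
$$\Bigl(\frac{m'p}{y_j}\Bigr)^{y_j}e^{-2m'p}\ge c\tau e^{-C'\tau k_j}.$$
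Here $C'$ depends on $V$ and $V'$ but not on $\tau$; to check the inequality, distinguish $V'\tau k_j\ge1$ from $V'\tau k_j<1$. Choose $\tau$ so that $C'C_0\tau\le1/30$. The probability above is then $\gg J^{-1/30}$, which dominates the approximation error. Since $E_j$ and $F_j$ depend on different blocks, we obtain, uniformly in usable $j$,
$$\mu(F_j)\gg J^{-1/30},\qquad\mu(E_j\cap F_j)\ge(1-C_2/V-o(1))\,\mu(F_j).$$

\emph{Step 3: The second moment.} Since $\tau\le1/(8A)$, Lemma~\ref{sep} gives
\begin{equation}\label{FF}
\mu(F_i\cap F_j)=\mu(F_i)\mu(F_j)+O(e^{-c2^j})\qquad(i<j).
\end{equation}
Let $W=\sum\one_{E_j\cap F_j}$ and $\Sigma=\sum\mu(F_j)$, both sums being over usable $j$. As $J\to\infty$, we have $\Sigma\to\infty$ and
$$\E W\ge(1-C_2/V-o(1))\Sigma,\qquad\E W^2\le\Sigma^2+\Sigma+O(1).$$
Thus $\mu(W>0)\ge(1-C_2/V)^2-o(1)$. It follows that the points lying in infinitely many sets $E_j\cap F_j$ have measure at least $(1-C_2/V)^2$. By Step~1, the set where the quotient has a limit at most $\Theta$ has measure at most $2C_2/V$. Let $V\to\infty$, and then $\Theta\to\infty$.
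\end{proof}

\section{Singularities of order \texorpdfstring{$d$}{d}}\label{border}

\begin{proof}[Proof of Theorem~\ref{critical}(a)]
Put $k'=\max(k,\lceil(\log\log N)^2\rceil)$, and apply \eqref{levels} with $k'$ in place of $k$. Thus $t_N=2c_fN/k'$. The range $t\le t_N$ contributes to \eqref{cake} the amount
$$(1+O(\varepsilon))c_fN\log(N/k')+O(N).$$
We have $\log(N/k')\sim\log(N/k)\to\infty$. For $t\ge t_N$ the count is less than $k'$, so nothing more is contributed when $k'=k$.

If $k'>k$, then $\log(N/k)\sim\log N$. Put $t_N'=N\log N/(\log\log N)^3$. The range $t_N\le t\le t_N'$ contributes at most $k't_N'=o(N\log N)$. It remains to show that the integrand vanishes for $t\ge t_N'$.

For $2^{j-1}\le N<2^j$, the sets $\{f>t_N'\}$ lie in a common target $B$ with $q=2^j\mu(B)\asymp(\log j)^3/j$. Let $c$ be the constant of Lemma~\ref{smallmean} for $l=2$. That lemma gives
$$\mu\bigl(\cN_{[0,2^j)}\ge5c^{-1}\log\log j\bigr)\ll q^2+q(\log j)^{-5},$$
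which is summable in $j$. If $C=6/c$, then almost surely $S_N(\one_{\{f>t_N'\}})<k(N)$ for all large $N$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{critical}(b)]
Let $p$ be the period of $x^*$, and let $\tau=1/(8A)$. Choose $r_j$ with $2^j\mu(B_{r_j}(x^*))=1/(j\log j)$. Let $F_j$ be the event that this ball is visited during $[2^j,(1+\tau)2^j)$. By \eqref{var} and the Cauchy--Schwarz inequality, $\mu(F_j)\gg1/(j\log j)$. Lemma~\ref{sep} again gives \eqref{FF}. By the second moment argument above, almost every $x$ lies in infinitely many $F_j$.

Let $n$ be such a visit, and put $N=2^{j+1}$ and $k=k(N)$. Take $c=1/(2Kpd)$, so that $e^{Kpdk}\le(\log j)^{1/2}$ for large $j$. The $k+1$ points $T^{n+ap}x$, $0\le a\le k$, occur before time $N$ and lie within $e^{Kpk}r_j$ of $x^*$. At least one of the corresponding terms survives the trimming. Therefore
$$S_N^k(f)(x)\gg e^{-Kpdk}r_j^{-d}\gg N\log N\,(\log j)^{1/2}.\qedhere$$
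\end{proof}

\begin{thebibliography}{99}
\bibitem{Aa} J.~Aaronson, \emph{On the ergodic theory of non-integrable functions and infinite measure spaces}, Israel J. Math. 27 (1977), 163--173.
\bibitem{AN} J.~Aaronson and H.~Nakada, \emph{Trimmed sums for non-negative, mixing stationary processes}, Stochastic Process. Appl. 104 (2003), 173--192.
\bibitem{AL} M.~Auer and S.~Liu, \emph{Trimmed strong laws and distributional limits for exponentially mixing systems}, arXiv:2601.08126.
\bibitem{DV} H.~G. Diamond and J.~D. Vaaler, \emph{Estimates for partial sums of continued fraction partial quotients}, Pacific J. Math. 122 (1986), 73--82.
\bibitem{DKR} D.~Dolgopyat, A.~Kanigowski and F.~Rodriguez Hertz, \emph{Exponential mixing implies Bernoulli}, Ann. of Math. 199 (2024), 1225--1292.
\bibitem{DK} P.~Duarte and S.~Klein, \emph{Lyapunov exponents of linear cocycles}, Atlantis Press, 2016.
\bibitem{GP} C.~Ganotaki and T.~Persson, \emph{On eventually always hitting points}, arXiv:2010.07714.
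\bibitem{GS} M.~Goldstein and W.~Schlag, \emph{H\"older continuity of the integrated density of states for quasi-periodic Schr\"odinger equations and averages of shifts of subharmonic functions}, Ann. of Math. 154 (2001), 155--203.
\bibitem{Hae} E.~Haeusler, \emph{A nonstandard law of the iterated logarithm for trimmed sums}, Ann. Probab. 21 (1993), 831--860.
\bibitem{HM} E.~Haeusler and D.~M. Mason, \emph{Laws of the iterated logarithm for sums of the middle portion of the sample}, Math. Proc. Cambridge Philos. Soc. 101 (1987), 301--312.
\bibitem{Hay} A.~Haynes, \emph{Quantitative ergodic theorems for weakly integrable functions}, Ergodic Theory Dynam. Systems 34 (2014), 534--542.
\bibitem{HJ} J.~Hoffmann-J{\o}rgensen, \emph{Sums of independent Banach space valued random variables}, Studia Math. 52 (1974), 159--186.
\bibitem{KS1} M.~Kesseb\"ohmer and T.~Schindler, \emph{Strong laws of large numbers for intermediately trimmed Birkhoff sums of observables with infinite mean}, arXiv:1706.07369.
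\bibitem{KS2} M.~Kesseb\"ohmer and T.~Schindler, \emph{Intermediately trimmed strong laws for Birkhoff sums on subshifts of finite type}, arXiv:1901.04478.
\bibitem{Ki} J.~F.~C. Kingman, \emph{The ergodic theory of subadditive stochastic processes}, J. Roy. Statist. Soc. Ser. B 30 (1968), 499--510.
\bibitem{MO} A.~Maldonado and T.~A. O'Hare, \emph{Exponentially mixing SRB measures with exponential Pesin tails are exponentially mixing of all orders}, arXiv:2612.36292.
\bibitem{Mo} T.~Mori, \emph{Stability for sums of i.i.d.\ random variables when extreme terms are excluded}, Z. Wahrsch. Verw. Gebiete 40 (1977), 159--167.
\bibitem{Sch} T.~Schindler, \emph{Trimmed sums for observables on the doubling map}, arXiv:1810.03223.
\end{thebibliography}

\end{document}
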